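# Calabi quasimorphisms on coadjoint orbits by Lagrange interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caviedes Castro proved that the quantum cohomology of a monotone coadjoint orbit has a field summand, and hence that the universal cover of its Hamiltonian group carries a Calabi quasimorphism. His proof rests on the Fulton–Woodward theorem on quantum products of Schubert classes. We give a one-page proof that uses no Schubert classes. The required nonvanishing follows from the fact that the orbit contains an open copy of $\mathbb C^n$, in which a polynomial curve can be passed through any finite set of points.

## 1. Statement and previous work

Let $(X,\omega)$ be a coadjoint orbit of a compact connected Lie group, with its Kostant–Kirillov–Souriau form and real dimension $2n>0$. A *homogeneous Calabi quasimorphism* is a function $\mu:\widetilde{\operatorname{Ham}}(X,\omega)\to\mathbb R$ with the following properties.

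- The quantity $|\mu(\phi\psi)-\mu(\phi)-\mu(\psi)|$ is bounded, and $\mu(\phi^k)=k\mu(\phi)$ for all $k\in\mathbb Z$.
- If $H$ is supported in a displaceable open set, then $\mu(\phi_H)=\int_0^1\int_X H_t\,\omega^n\,dt$.
- For normalized Hamiltonians $H,H'$,
$$\int_0^1\min_X(H_t-H'_t)\,dt\le\frac{\mu(\phi_{H'})-\mu(\phi_H)}{\int_X\omega^n}\le\int_0^1\max_X(H_t-H'_t)\,dt.$$

We reprove the main result of [CC] (Theorems 6.4 and 6.5 there).

**Theorem A** (Caviedes Castro). *Let $(X,\omega)$ be a monotone coadjoint orbit. Then the quantum cohomology algebra $QH(X)$ has a field as a direct summand, and $\widetilde{\operatorname{Ham}}(X,\omega)$ admits a homogeneous Calabi quasimorphism.*

The second assertion follows from the first by a general criterion of Entov and Polterovich, so the problem is to find the field summand.

### Known approaches

1. Caviedes Castro [CC], building on Abrams [A], shows that a field summand exists exactly when the quantum Euler class $e$ satisfies $e*e\neq0$. He expands $e$ in the Schubert basis and uses positivity of the structure constants to reduce to $[\mathrm{pt}]*[\mathrm{pt}]\ne0$. For this he cites Fulton and Woodward [FW, Theorem 9.1], who determine the minimal degrees in a quantum product of Schubert classes. Their proof uses torus-invariant curves, chains in the Bruhat graph, and a transversality theorem for opposite Schubert varieties on the space of stable maps.

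2. Rietsch [Ri] in type A, and Cheong and Li [CL] for all $G/P$, apply Perron–Frobenius theory at positive values of the quantum parameters. They obtain a multiplication operator with a simple eigenvalue, which splits a field off the specialized algebra. The proof in [CL] uses both [FW, Theorem 9.1] and the quantum Chevalley formula.

3. Li, Liu, Yu and Zhang [LLYZ] recently proved that the *big* quantum cohomology of $G/P$ is generically semisimple. This deeper result concerns a deformed product and uses mirror symmetry.

### What is new

Let $\Pi:H^*(X^m)=H^*(X)^{\otimes m}\to QH(X)$ be the linear map
$$\Pi(a_1\times\dots\times a_m)=a_1*\dots*a_m .$$
It satisfies $\Pi(\alpha\times\beta)=\Pi(\alpha)*\Pi(\beta)$. The orbit $X$ is a complex projective variety. By a *subvariety* we always mean a nonempty irreducible closed one.

**Theorem B.** *For every coadjoint orbit $X$, every $m\ge1$ and every subvariety $Z\subset X^m$, we have $\Pi[Z]\neq0$.*

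The contribution of this note is a direct proof of Theorem B by Lagrange interpolation, Sard's theorem and the implicit function theorem. To my knowledge this argument is new. Since $e$ is the image under $\Pi$ of the class of the diagonal, Theorem B gives $e*e\ne0$ at once.

The saving comes from not looking for a curve of minimal degree. We take a curve of arbitrary degree and remove its deformations by imposing conditions at extra marked points. This only multiplies $\Pi[Z]$ by another class, which is harmless when the aim is to show that $\Pi[Z]\neq 0$.

Three ideas are borrowed. Reading iterated quantum products as counts of maps with fixed marked points is central to Bertram [B] and Buch–Pandharipande [BP]. Cutting down a family of curves by hyperplanes is a familiar device, used by Kollár [Ko] and Ruan [Ru] for uniruled varieties. The trace argument in Section 4 is a shortened form of the one in [CC, §2], and we give it in full.

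## 2. Standard background

**The orbit.** We have $X=G/P$, a smooth projective variety on which a connected complex algebraic group $G$ acts transitively, and $\omega$ is a Kähler form. By the Bruhat decomposition, $X$ has no odd cohomology and contains a Zariski open set $U\cong\mathbb C^n$. We use no other Lie theory.

**Quantum cohomology.** Let $\Lambda$ be the field of series $\sum_i c_iq^{\gamma_i}$ with $c_i\in\mathbb C$, $\gamma_i\in\omega(\pi_2X)$ and $\gamma_i\to+\infty$. For monotone $X$ this is the Laurent series field used in [CC].

With the quantum product, $QH(X)=H^*(X;\Lambda)$ is a finite-dimensional commutative unital $\Lambda$-algebra. Poincaré duality identifies it with quantum homology. The pairing $\int_X a*b=\int_X a\cup b$ is nondegenerate. As in [CC], we compute the product with the complex structure of $G/P$; the algebraic and symplectic definitions agree [S].

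**Quantum products count maps.** For $d\in H_2(X;\mathbb Z)$, let $M_d$ be the space of holomorphic maps $f:\mathbb P^1\to X$ of class $d$. Since $X$ is homogeneous, $M_d$ is empty or smooth of pure dimension $n+c_1(d)$, with $T_fM_d=H^0(\mathbb P^1,f^*TX)$. The derivative of $f\mapsto f(p)$ is $\xi\mapsto\xi(p)$.

Let $k\ge3$, let $p_1,\dots,p_k\in\mathbb P^1$ be general, and put $\mathrm{ev}_k(f)=(f(p_1),\dots,f(p_k))$. For every subvariety $Y\subset X^k$,
$$
\int_X\Pi[Y]=\sum_{d\,:\ \dim M_d=\operatorname{codim}Y}N_d\,q^{\omega(d)},
\qquad N_d=\#\{f\in M_d:\ \mathrm{ev}_k(f)\in gY\},
\tag{1}
$$
where $g\in G^k$ is general.

This is the usual enumerative meaning of an iterated quantum product [FP, §10]. It is normally stated when $Y$ is a product of subvarieties of $X$, and the same derivation applies to any $Y$. Indeed, let $\overline M_d$ be the fibre of the forgetful map $\overline M_{0,k}(X,d)\to\overline M_{0,k}$ over $(p_1,\dots,p_k)$. The splitting axiom gives
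$$\int_X\Pi(\alpha)=\sum_d q^{\omega(d)}\int_{\overline M_d}\mathrm{ev}_k^*\alpha
\qquad\text{for all }\alpha\in H^*(X^k);$$
see [BP, §2.1]. The space $\overline M_{0,k}(X,d)$ has pure expected dimension and its boundary is a divisor [FP, Theorems 2 and 3], so $M_d$ is open and dense in the general fibre $\overline M_d$. When the dimensions are complementary, Kleiman's transversality theorem [Kl] shows that a general translate $gY$ misses the image of $\overline M_d\setminus M_d$ and meets $\mathrm{ev}_k|_{M_d}$ transversally at smooth points. This gives (1).

Formula (1) makes no nonvanishing assertion. It holds equally for an abelian variety, whose quantum cohomology has no field summand.

**The Entov–Polterovich criterion** ([EP1], [EP2]; see [E, Theorem 3.1]). *If the even quantum homology algebra of a closed connected monotone symplectic manifold has a field as a direct summand, then the universal cover of its Hamiltonian group admits a homogeneous Calabi quasimorphism.* We use this general result exactly as [CC] does.

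## 3. Proof of Theorem B

Fix distinct points $p_1,p_2,\ldots\in\mathbb C\subset\mathbb P^1$ such that (1) holds for every $k\geq 3$. This is possible because only countably many polynomial relations among the $p_i$ must be avoided.

**Step 1: find a curve.** Given $x_1,\dots,x_m\in U\cong\mathbb C^n$, Lagrange interpolation provides a polynomial map $\mathbb C\to U$ with $p_i\mapsto x_i$. It extends to a map $\mathbb P^1\to X$ because $X$ is projective. So the image of
$$\mathrm{ev}_m:\bigsqcup_d M_d\to X^m$$
contains the open set $U^m$. The union is countable, so by Sard's theorem $\mathrm{ev}_m$ is a submersion at some point $f$ of some $M_d$.

Translate $Z$ by an element of $G^m$ so that $z=\mathrm{ev}_m(f)$ is a smooth point of $Z$. This does not change $[Z]$. Put
$$V=\{\xi\in T_fM_d:\ (\xi(p_1),\dots,\xi(p_m))\in T_zZ\}.$$
Since $\mathrm{ev}_m$ is a submersion at $f$, the dimension of $V$ is $r=\dim M_d-\operatorname{codim}Z$.

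**Step 2: make it rigid.** A nonzero holomorphic section of $f^*TX$ has finitely many zeros. Hence the kernels of the maps
$$V\to T_wX^l,\qquad \xi\mapsto(\xi(p_{m+1}),\dots,\xi(p_{m+l})),$$
where $w=(f(p_{m+1}),\dots,f(p_{m+l}))$, decrease with $l$ and have zero intersection. As $V$ is finite-dimensional, we can fix $l\ge2$ for which this map is injective. Regard $V$ as a subspace of $T_wX^l$.

Embed $X^l$ in a projective space. Choose $r$ hyperplanes through $w$ whose local equations have differentials restricting to a basis of $V^*$. Their intersection with $X^l$ is smooth of codimension $r$ at $w$. Let $W$ be its irreducible component through $w$. Then $V\cap T_wW=0$.

**Step 3: count it.** Put $k=m+l$ and $Y=Z\times W\subset X^k$. Then $Y$ is smooth at $(z,w)=\mathrm{ev}_k(f)$, and
$$\operatorname{codim}Y=\operatorname{codim}Z+r=\dim M_d.$$
The derivative of $\mathrm{ev}_k$ induces a linear map
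$$T_fM_d\to T_{(z,w)}X^k/T_{(z,w)}Y$$
with kernel $V\cap T_wW=0$. The two spaces have equal dimension, so this map is an isomorphism.

By the implicit function theorem, $\mathrm{ev}_k(M_d)$ meets $gY$ for all $g$ in a Euclidean neighbourhood of the identity of $G^k$. Such a neighbourhood contains general elements, so $N_d\geq1$. All the other coefficients in (1) are nonnegative. Therefore
$$\int_X\Pi[Z]*\Pi[W]=\int_X\Pi[Y]\neq0,$$
and so $\Pi[Z]\ne0$. $\qquad\blacksquare$

## 4. Proof of Theorem A

Let $\Delta\subset X^2$ be the diagonal. Then $[\Delta]=\sum_i a_i\times b_i$, where $(a_i)$ and $(b_i)$ are dual bases of $H^*(X)$ for the intersection pairing. Put $e=\Pi[\Delta]=\sum_i a_i*b_i$. By Theorem B,
$$e*e=\Pi[\Delta\times\Delta]\neq0 .$$

The trace of multiplication by $x\in QH(X)$ is $\sum_i\int_X x*a_i*b_i=\int_X e*x$. If $x$ is nilpotent, then so is $x*y$ for every $y$. Thus $\int_X e*x*y=0$ for every $y$, and $e*x=0$. So $e$ annihilates every nilpotent element. Since $e*e\ne0$, the element $e$ is not itself nilpotent.

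Like any finite-dimensional commutative algebra, $QH(X)$ is a finite product of local algebras, in each of which every element is invertible or nilpotent [AM, Chapter 8]. Hence the component of $e$ in some factor $F$ is invertible. This component annihilates all nilpotent elements of $F$, so they are zero and $F$ is a field.

The Entov–Polterovich criterion now gives a homogeneous Calabi quasimorphism on $\widetilde{\operatorname{Ham}}(X,\omega)$. $\qquad\blacksquare$

## 5. Remarks

**What has been removed.** Compared with [CC], the proof does without the Fulton–Woodward theorem, the Schubert basis with its duality and positivity properties, and Abrams's structure theory of Frobenius algebras. It also avoids the quantum Chevalley formula and the Perron–Frobenius theorem used in [CL]. The only extra piece of Gromov–Witten theory is the use of (1) with more than three marked points, which comes from the same splitting axiom as associativity.

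**Schubert classes.** Taking $Z\subset X^2$ to be a product of two Schubert varieties, Theorem B shows that the quantum product of two Schubert classes is never zero. This is the consequence of [FW, Theorem 9.1] on which both [CC] and [CL] depend. Our argument does not recover the minimal degrees computed in [FW], and Theorem A does not need them.

**Non-monotone orbits.** The construction of the field summand did not use monotonicity. The Entov–Polterovich criterion also holds without that hypothesis ([U]; see [E, Theorem 3.1]). With that version of the criterion, the same proof gives Theorem A for every coadjoint orbit of a compact connected Lie group.
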